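\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Morse inequalities and closed orbits for CR flows]{Morse inequalities and closed orbits for CR manifolds with a transversal CR flow}
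\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact connected CR manifold of dimension $2n-1$, $n\geq2$, with a transversal CR flow. The flow need not be periodic or preserve any metric; it may be Anosov. We show that its generator has discrete spectrum on the reduced Kohn--Rossi cohomology. With no assumption on the Levi form, we prove weak and strong Morse inequalities for the eigenvalues, a Riemann--Roch theorem and a Grauert--Riemenschneider criterion. We deduce that the flow has at least two closed orbits if the integral of the Levi determinant is not zero. If the Levi form is nondegenerate, of any signature, there are at least $n$ closed orbits. This proves the Weinstein conjecture, with the sharp number of orbits, for Reeb flows that preserve a CR structure on the contact distribution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

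To embed a compact CR manifold $X$ one has to produce CR functions on it. Boutet de Monvel \cite{BdM} did this when $X$ is strongly pseudoconvex of dimension at least five. When the Levi form degenerates or changes signature, symmetry is one of the few tools available. Hsiao and Li \cite{HL} considered a transversal CR $S^1$-action. They carried Demailly's holomorphic Morse inequalities \cite{D} over to the Fourier components of the Kohn--Rossi cohomology, and obtained a CR form of Siu's solution \cite{Siu} of the Grauert--Riemenschneider conjecture.

Flows in place of circle actions have been studied by Mendoza \cite{Me}, by Herrmann, Hsiao and Li \cite{HHL}, and by Hsiao and Zhu \cite{HZ}. The Weyl estimates, embedding theorems and Morse inequalities in these papers concern flows that preserve a Hermitian metric. Such a flow is dense in a compact torus, and Fourier series are still available. But if the Levi form is not definite, a CR flow need not preserve any metric. The geodesic flow of a closed hyperbolic three-manifold is a transversal CR flow (Example~\ref{ex:hyp}), and it is Anosov. This leads to the following question.

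\begin{question}\label{q}
Does the Levi form govern the Kohn--Rossi cohomology of $X$ for an arbitrary transversal CR flow? If so, what does this say about the flow?
\end{question}

We show that it does. The generator of the flow has discrete, possibly non-real, spectrum on the reduced cohomology. Its eigenvalues satisfy the Morse inequalities, with the constants of \cite{HL}, in every window whose length tends to infinity (Theorem~\ref{t:morse}). The criterion for the existence of many CR functions follows, together with an equivariant CR map to $\C^n$ that is generically an immersion (Theorem~\ref{t:GR}).

The answer to the second half of Question~\ref{q} is that the flow has closed orbits (Theorem~\ref{t:orbits}). When the Levi form is nondegenerate, the flow is a Reeb flow, and the existence of a closed orbit is the Weinstein conjecture. In dimension three it was proved by Taubes \cite{Ta}, and Cristofaro-Gardiner and Hutchings \cite{CGH} found a second orbit. For Reeb flows that preserve a metric, which includes the case of a definite Levi form, Banyaga \cite{Ba} proved the conjecture and Rukimbira \cite{R} obtained $n$ orbits. Their proofs use the torus action. We obtain $n$ orbits in every signature, where there may be no torus. We also obtain two orbits for flows that are not Reeb flows, as soon as one integral is not zero.

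The proof rests on one observation. Averages of the flow commute with $\ddbar_b$, although they do not commute with its adjoint. This is enough for an exact trace identity. The remainder in that identity is not positive, but it is positive to leading order in long windows. Several ingredients are taken from earlier work: the trace method for Morse inequalities from Bismut \cite{Bi}, the scaling from Berman \cite{Be} and \cite{HL}, smoothing by transversal ellipticity from Atiyah \cite{A}, and the link between singularities of traces and periods from Duistermaat and Guillemin \cite{DG}. For Weyl laws for the Ruelle resonances of contact Anosov flows, see Faure and Tsujii \cite{FT}; no hyperbolicity is used here.

We do not treat CR manifolds without a flow. Our results also do not bear on Demailly's transcendental Morse conjecture, for which we refer to \cite{To,LMMQ}.

\subsection{Set up and terminology}

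Throughout, $(X,T^{1,0}X)$ is a smooth compact connected CR manifold of hypersurface type and of dimension $2n-1$, $n\geq2$.

\begin{definition}
The flow $\phi_t$ of a smooth real vector field $T$ is a \emph{transversal CR flow} if
\[
[T,C^\infty(X,T^{1,0}X)]\subset C^\infty(X,T^{1,0}X),\qquad \C T\oplus T^{1,0}X\oplus T^{0,1}X=\C TX .
\]
\end{definition}

Fix such a flow. Let $\eta$ be the real one-form with $\eta(T)=1$ that vanishes on $T^{1,0}X$; it is $-\omega_0$ in the notation of \cite{HL}. The flow preserves $\eta$. We orient $X$ by $\eta$ and the complex orientation of $\ker\eta$. The Levi form is $\mathcal L(U,\overline V)=\frac1{2i}d\eta(U,\overline V)$. Let $X(q)$ be the set where $\mathcal L$ is nondegenerate with exactly $q$ negative eigenvalues. Put
\[
I_q=\frac1{(2\pi)^n(n-1)!}\int_{X(q)}\bigl|\eta\wedge(d\eta)^{n-1}\bigr|,
\]
\[
V=\sum_{q=0}^{n-1}(-1)^qI_q=\frac1{(2\pi)^n(n-1)!}\int_X\eta\wedge(d\eta)^{n-1}.
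\]

Let $L^2_q$ be the space of square integrable $(0,q)$-forms, and take the maximal closed extension of $\ddbar_b$. The \emph{reduced Kohn--Rossi cohomology} is
\[
\mathcal H^q=\operatorname{Ker}\bigl(\ddbar_b|_{L^2_q}\bigr)\Big/\,\overline{\operatorname{Ran}\bigl(\ddbar_b|_{L^2_{q-1}}\bigr)} .
\]
It does not depend on the choice of a metric. The operators $\phi_t^*$ commute with $\ddbar_b$, so they induce a strongly continuous group $e^{itP_q}$ on $\mathcal H^q$.

\begin{definition}
For $\lambda\in\C$ and an interval $J\subset\R$, put
\[
H^q_{b,\lambda}(X)=\bigcup_{j\geq1}\operatorname{Ker}(P_q-\lambda)^j,\qquad m_q(\lambda)=\dim H^q_{b,\lambda}(X),\qquad N_q(J)=\sum_{\re\lambda\in J}m_q(\lambda).
\]
\end{definition}

For an $S^1$-action these spaces vanish unless $\lambda\in\mathbb Z$. For integers they are the Fourier components of \cite{HL}, by the Hodge theory given there.

\begin{example}\label{ex:hyp}
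Let $X$ be the unit tangent bundle of a closed oriented hyperbolic three-manifold $M$, with its geodesic flow and its Liouville form $\eta$. Oriented geodesics of hyperbolic space are pairs $(u,v)$ of distinct points of $\C P^1$. Give this space the complex structure with holomorphic coordinates $(u,\overline v)$, as in \cite{Hi,Le}. The $PSL_2(\C)$-invariant real two-forms are spanned by the real and imaginary parts of $du\wedge dv/(u-v)^2$, which have type $(1,1)$. So $d\eta$ has type $(1,1)$, and the complex structure lifts to an invariant integrable CR structure on $\ker\eta$. The Levi form is nondegenerate and $\partial/\partial u$ is a null vector. Hence $X=X(1)$, and $I_1=\vol(M)/2\pi^2$.
\end{example}

\begin{example}\label{ex:susp}
The suspension of an automorphism $f$ of a compact complex manifold $F$ is a transversal CR flow on a Levi-flat manifold. Here $m_q(\lambda)\neq0$ exactly when $e^{i\lambda}$ is an eigenvalue of $f^*$ on $H^q(F,\mathcal O)$. So $\lambda$ need not be real. If $f$ is a translation of infinite order on a torus, there is no closed orbit.
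\end{example}

\subsection{Hermitian CR geometry}

Fix any Hermitian metric on $T^{1,0}X$. Together with $\eta$ it defines a volume form $dv_X$, and
\begin{equation}\label{e:I}
I_q=\frac1{2\pi^n}\int_{X(q)}|\det\mathcal L_x|\,dv_X(x).
\end{equation}
On forms of all degrees put $D=\ddbar_b+\ddbar_b^*$ and $P=-iT$, so that $e^{itP}=\phi_t^*$. The operator $D$ is essentially self-adjoint, and $e^{itD}$ has finite propagation speed \cite{Ch}. Its kernel in degree $q$ is identified with $\mathcal H^q$. The difference $P-P^*$ is a bundle map. With $\kappa=\frac12\|P-P^*\|$ we have $\|e^{itP}\|\leq e^{\kappa|t|}$.

Let $\mathcal E$ be the algebra of entire functions
\[
h(\sigma)=\int_\R a(t)e^{it\sigma}\,dt,\qquad a\in C_0^\infty(\R).
\]
We call $a$ the \emph{profile} of $h$. These functions decrease rapidly in horizontal strips. For an operator $A$ that generates a group $e^{itA}$, put $h(A)=\int a(t)e^{itA}dt$. The operator $h(P)$ commutes with $\ddbar_b$, and so does $g(D)$ if $g$ is even. We do not assume that $h(P)$ and $g(D)$ commute with each other.

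We need the next lemma for families, so we state it in general.

\begin{lemma}\label{l:smooth}
Consider a Hermitian vector bundle over a compact manifold with a smooth positive density. Let $D$ and $P$ be first order differential operators on it. Assume that $D$ is formally self-adjoint, that the principal symbol of $P$ is a real scalar, and that the principal symbol of $D$ is invertible at every nonzero covector where that of $P$ vanishes. Then $h(P)g(D)$ has a smooth kernel for all $h,g\in\mathcal E$. In the $C^\infty$ topology, this kernel depends continuously on the metric, the density and the coefficients of $D$ and $P$.
\end{lemma}

\begin{proof}
By the energy estimates for symmetric hyperbolic systems, $e^{itD}$ and $e^{itP}$ are bounded on every Sobolev space $H^s$, locally uniformly in $t$. The same then holds for $g(D)$ and $h(P)$.

Write $I=\Psi_1+\Psi_2$ with pseudodifferential operators of order zero, such that $D$ is elliptic on the microsupport of $\Psi_1$ and $P$ is elliptic on that of $\Psi_2$. For each $N$, microlocal parametrices \cite[\S18.1]{Ho} give
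\[
I=Q_1D^N+P^NQ_2+Q_3,
\]
where $Q_1,Q_2,Q_3$ have order $-N$. Put $h_N(\sigma)=\sigma^Nh(\sigma)$ and $g_N(\sigma)=\sigma^Ng(\sigma)$. These functions lie in $\mathcal E$, and
\[
h(P)g(D)=h(P)Q_1g_N(D)+h_N(P)Q_2g(D)+h(P)Q_3g(D).
\]
So $h(P)g(D)$ maps $H^s$ to $H^{s+N}$ for all $s$ and $N$, and its kernel is smooth.

The same $\Psi_1,\Psi_2$ serve for all nearby data, and the bounds above are locally uniform in the data. Thus the kernels are locally bounded in $C^\infty$. By Duhamel's formula they depend continuously on the data as distributions. The Arzel\`a--Ascoli theorem gives continuity in $C^\infty$.
\end{proof}

On $X$, the symbol of $D$ is invertible off the line $\R\eta$, and the symbol of $P$ is $\xi\mapsto\xi(T)$. So the lemma applies.

\begin{proposition}\label{p:spec}
The spectrum of $P_q$ is a closed discrete subset of the strip $|\im\lambda|\leq\kappa$, and every $m_q(\lambda)$ is finite. For $h,g\in\mathcal E$ with $g(0)=1$, the operator $h(P_q)$ is of trace class, and
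\begin{equation}\label{e:lidskii}
\Tr h(P_q)=\sum_\lambda m_q(\lambda)h(\lambda),\qquad \sum_\lambda m_q(\lambda)|h(\lambda)|^2\leq\|h(P)g(D)\|_{\HS}^2 .
\end{equation}
\end{proposition}

\begin{proof}
The operator $h(P_q)$ is the compression of $h(P)g(D)$ to the kernel of $D$ in degree $q$. It is of trace class by Lemma~\ref{l:smooth}. We have $\|e^{itP_q}\|\leq e^{\kappa|t|}$, so the spectrum lies in the strip. For $\im z<-\kappa$, the resolvent is a multiple of $\int_0^\infty e^{-izt}e^{itP_q}dt$. This is a norm limit of operators $h(P_q)$, hence compact. The first assertion follows.

A generalized eigenspace of $h(P_q)$ for a nonzero eigenvalue $z$ is finite dimensional and invariant under $e^{itP_q}$. It is therefore the sum of the spaces $H^q_{b,\lambda}(X)$ with $h(\lambda)=z$. Now \eqref{e:lidskii} follows from Lidskii's theorem and Weyl's inequality $\sum|z_j|^2\leq\|A\|^2_{\HS}$ for the eigenvalues $z_j$ of an operator $A$; see \cite{Si}.
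\end{proof}

The next identity needs neither self-adjointness nor closed range of $\ddbar_b$. We write $\Tr_j$ for the trace on $L^2_j$. Let $\Pi_q$ be the orthogonal projection of $L^2_q$ onto $(\operatorname{Ker}\ddbar_b)^\perp$; note that $\Pi_{n-1}=0$.

\begin{lemma}\label{l:trace}
Let $K$ be a trace class operator that preserves degrees and the domain of $\ddbar_b$, and commutes with $\ddbar_b$. Then
\[
\sum_{j=0}^q(-1)^{q-j}\Tr(K|_{\mathcal H^j})=\sum_{j=0}^q(-1)^{q-j}\Tr_jK-\Tr(\Pi_qK\Pi_q).
\]
\end{lemma}

\begin{proof}
Decompose $L^2_j=\mathcal H^j\oplus B^j\oplus C^j$, where $B^j$ is the closure of the range of $\ddbar_b$ and $C^j=\operatorname{Ran}\Pi_j$. The compression of $K$ to $\mathcal H^j$ is the map induced on cohomology. It suffices to show that the compressions of $K$ to $C^j$ and to $B^{j+1}$ have the same trace.

Take the polar decomposition $\ddbar_b=W|\ddbar_b|$ on $L^2_j$, so that $W:C^j\to B^{j+1}$ is unitary. Let $E$ be the spectral projection of $|\ddbar_b|$ for $[\varepsilon,1/\varepsilon]$, and let $E'=WEW^*$. Then $d=\ddbar_bE$ is an isomorphism from $\operatorname{Ran}E$ onto $\operatorname{Ran}E'$, and $E'\ddbar_b=d$ on the domain of $\ddbar_b$. For $u\in\operatorname{Ran}E$ we get
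\[
E'K\,du=E'\ddbar_bKu=d\,EKu .
\]
Thus $\Tr(EKE)=\Tr(E'KE')$. As $\varepsilon\to0$, the projections $E$ and $E'$ tend strongly to those onto $C^j$ and $B^{j+1}$. Since $K$ is of trace class, the traces converge.
\end{proof}

\subsection{Canonical local coordinates}\label{s:brt}

The theorem of Baouendi, Rothschild and Treves \cite[Proposition I.2]{BRT} is local and does not require a compact group. It gives coordinates $(z,\theta)\in\C^{n-1}\times\R$ near any point, and a smooth real function $\varphi(z)$, such that
\[
T=\frac{\partial}{\partial\theta},\qquad Z_j=\frac{\partial}{\partial z_j}+i\frac{\partial\varphi}{\partial z_j}\frac{\partial}{\partial\theta}\quad(1\leq j\leq n-1),
\]
where the $Z_j$ span $T^{1,0}X$. The functions $z_j$ and $w=\theta+i\varphi(z)$ are CR, and $d\eta=2i\partial\ddbar\varphi$. In the frame $d\overline z^J$, the field $T$ acts on coefficients, and $\ddbar_b=\sum_jd\overline z_j\wedge\overline Z_j$.

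Cover $X$ by finitely many such charts. Given $x\in X$, make an affine change of $z$ and subtract from $w$ a holomorphic polynomial in $z$ of degree at most two. We obtain coordinates centred at $x$ in which the $Z_j(x)$ are orthonormal and
\[
\varphi(z)=\sum_j\mu_j|z_j|^2+O(|z|^3).
\]
The $\mu_j$ are the eigenvalues of $\mathcal L_x$. These charts have a size independent of $x$. In them, $\varphi$ and the metric are bounded in $C^\infty$ uniformly in $x$. Unlike in \cite{HL}, the metric depends on $\theta$.

\subsection{The scaling technique}

On $\C^{n-1}$, with the measure $\prod_ji\,d\zeta_j\wedge d\overline\zeta_j$ and the orthonormal frame $d\overline\zeta^J$, put
\[
d_x=\sum_jd\overline\zeta_j\wedge\Bigl(\frac{\partial}{\partial\overline\zeta_j}+\mu_j\zeta_j\Bigr),\qquad D_x=d_x+d_x^*.
\]
For even $g\in\mathcal E$, let $\rho_q(x;g)$ be the trace, on $(0,q)$-forms, of the kernel of $g(D_x)$ at $(0,0)$. Write $g^s(\sigma)=g(s\sigma)$. If $g(0)=1$, then
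\begin{equation}\label{e:model}
\lim_{s\to\infty}\int_X\rho_q(x;g^s)\,dv_X(x)=2\pi I_q .
\end{equation}

Indeed, $\rho_q(x;g^s)=\int g(s\sqrt E)\,d\nu_x(E)$, where $\nu_x$ is the spectral measure of $D_x^2$ at the origin in degree $q$. Interior elliptic estimates bound $\int(1+E)^{-N}d\nu_x$ uniformly in $x$ for large $N$. Also $|g(s\sqrt E)|\leq C(1+E)^{-N}$ for $s\geq1$. The atom of $\nu_x$ at zero is the density of $L^2$ harmonic forms. By \cite[Proposition 4.3]{Be} it equals $\pi^{1-n}|\det\mathcal L_x|$ if $x\in X(q)$, and zero otherwise. Dominated convergence and \eqref{e:I} give \eqref{e:model}.

\begin{proposition}\label{p:scale}
Let $h,g\in\mathcal E$, with $g$ even, and put
\[
K=h\Bigl(\frac{P-k}{\ell}\Bigr)g\Bigl(\frac D{\sqrt k}\Bigr),\qquad K'=h\Bigl(\frac{P^*-k}{\ell}\Bigr)g\Bigl(\frac D{\sqrt k}\Bigr).
\]
There are $\ell_0\geq1$, depending on $h$ and $g$ only through the supports of their profiles, and $C>0$, such that for $\ell_0\leq\ell\leq k$,
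\begin{equation}\label{e:bounds}
\sup_{x,y\in X}|K(y,x)|\leq C\ell k^{n-1},\qquad \|K\|_{\HS}^2\leq C\ell k^{n-1}.
\end{equation}
As $\ell\to\infty$ and $\ell/k\to0$,
\begin{gather}
\|K-K'\|_{\HS}^2=o(\ell k^{n-1}),\label{e:diff}\\
\frac{\Tr_qK}{\ell k^{n-1}}\longrightarrow\frac1{2\pi}\int_\R h(\sigma)\,d\sigma\int_X\rho_q(x;g)\,dv_X(x).\label{e:limit}
\end{gather}
\end{proposition}

\begin{proof}
Use the coordinates centred at $x$. Put $\zeta=\sqrt k\,z$ and $\tau=\ell\theta$. Write the coefficients of a form as $e^{ik\theta}v_J(\zeta,\tau)$. On the $v_J$, the operators $(P-k)/\ell$ and $\ddbar_b/\sqrt k$ act as
\begin{equation}\label{e:scaled}
-i\frac{\partial}{\partial\tau}\qquad\text{and}\qquad \sum_jd\overline\zeta_j\wedge\Bigl(\frac{\partial}{\partial\overline\zeta_j}+b_j(\zeta)\Bigl(1-\frac{i\ell}k\frac{\partial}{\partial\tau}\Bigr)\Bigr),
\end{equation}
where $b_j(\zeta)=\sqrt k\,(\partial\varphi/\partial\overline z_j)(\zeta/\sqrt k)$. The metric and the density are evaluated at $(\zeta/\sqrt k,\tau/\ell)$. On compact sets all these data are bounded in $C^\infty$, uniformly in $x$ and in $\ell\leq k$.

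We have $|b_j|\leq C|\zeta|$. So in bounded time the scaled wave groups move the unit box only inside a fixed box $Q$. This box depends only on the supports of the profiles. Choose $\ell_0$ so that $3Q$ lies in the scaled chart whenever $\ell_0\leq\ell\leq k$.

Outside $2Q$, cut $b_j$ off to zero and interpolate the metric and the density to constant ones. Then periodize, and form the adjoints with respect to the new data. We obtain operators on a fixed torus that agree with the scaled operators on $Q$. They satisfy the hypotheses of Lemma~\ref{l:smooth}, because on covectors that annihilate $\partial/\partial\tau$, the second operator in \eqref{e:scaled} has the symbol of $\ddbar$. This family of data is relatively compact in $C^\infty$, and its limits also satisfy the hypotheses. So the corresponding kernels $\widetilde K$ on the torus are uniformly bounded.

By finite propagation, $K(y,x)$ vanishes unless $y$ has scaled coordinates $(\zeta,\tau)\in Q$. In that case
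\[
K(y,x)=\ell k^{n-1}e^{ik\theta(y)}\widetilde K\bigl((\zeta,\tau),0\bigr).
\]
The set of such $y$ has volume $O(\ell^{-1}k^{1-n})$. This proves \eqref{e:bounds}, and the same bounds hold for $K'$.

Now let $\ell\to\infty$ and $\ell/k\to0$, with $x$ fixed. On $Q$, the $b_j$ tend to $\mu_j\zeta_j$, and the metric and the density tend to constant ones. Both $(P-k)/\ell$ and $(P^*-k)/\ell$ tend to $-i\partial/\partial\tau$, and $D/\sqrt k$ tends to $D_x$. By Lemma~\ref{l:smooth} and finite propagation, $\widetilde K(\cdot,0)$ and $\widetilde K'(\cdot,0)$ converge uniformly to the same limit. It is the kernel of $h(-i\partial/\partial\tau)\otimes g(D_x)$. In degree $q$ its trace at the origin is $\frac1{2\pi}\int h\cdot\rho_q(x;g)$. Dominated convergence in $x$ gives \eqref{e:diff} and \eqref{e:limit}.
\end{proof}

\section{Morse inequalities on CR manifolds}

In this section $X$ carries an arbitrary transversal CR flow. Our first technical result bounds the number of eigenvalues in a window of unit length.

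\begin{theorem}\label{t:unit}
There is $C>0$ such that $N_q([r,r+1])\leq C(1+|r|)^{n-1}$ for all $r\in\R$ and all $q$.
\end{theorem}

\subsection{Main results}

\begin{theorem}[weak and strong Morse inequalities]\label{t:morse}
Let $0\leq q\leq n-1$. As $\ell\to\infty$ and $\ell/k\to0^+$,
\begin{gather}
N_q([k,k+\ell))\leq\ell k^{n-1}\bigl(I_q+o(1)\bigr),\label{e:weak}\\
\sum_{j=0}^q(-1)^{q-j}N_j([k,k+\ell))\leq\ell k^{n-1}\Bigl(\sum_{j=0}^q(-1)^{q-j}I_j+o(1)\Bigr).\label{e:strong}
\end{gather}
For $q=n-1$, equality holds in \eqref{e:strong}. The same statements hold with $[0,k)$ in place of $[k,k+\ell)$ and $k^n/n$ in place of $\ell k^{n-1}$.
\end{theorem}

The windows cannot in general have bounded length, as circle actions show. Replacing $T$ by $-T$ gives the inequalities for negative frequencies, with $I_{n-1-j}$ in place of $I_j$.

\begin{theorem}[Riemann--Roch]\label{t:RR}
As $k\to\infty$,
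\[
\sum_{q=0}^{n-1}(-1)^qN_q([0,k))=\frac Vn\,k^n+O(k^{n-1}).
\]
\end{theorem}

\begin{corollary}[Weyl law]\label{c:weyl}
If $X(q-1)$ and $X(q+1)$ are empty, then $N_q([0,k))=I_qk^n/n+o(k^n)$.
\end{corollary}

\begin{proof}
Add the strong inequalities in degrees $q+1$ and $q-2$. Here the inequality in a negative degree is empty, and the one in degree $n$ follows from the equality in degree $n-1$. We get
\[
N_q([0,k))\geq(I_q-I_{q-1}-I_{q+1})\frac{k^n}n-o(k^n).
\]
The weak inequality gives the upper bound.
\end{proof}

In Example~\ref{ex:hyp} this reads $N_1([0,k))\sim\vol(M)k^3/6\pi^2$. The constant is that of Weyl's law for the Laplacian of $M$.

\begin{theorem}[Grauert--Riemenschneider criterion]\label{t:GR}
Assume that $I_0>I_1$. This holds, for example, if $X$ is weakly pseudoconvex and strongly pseudoconvex at a point. Let $\mathcal A_k$ be the span of the smooth CR functions $f$ with $Tf=i\lambda f$ and $0\leq\lambda<k$. Then
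\[
(I_0-I_1)\frac{k^n}n-o(k^n)\leq\dim\mathcal A_k\leq I_0\frac{k^n}n+o(k^n).
\]
Moreover, there are real numbers $\lambda_j\geq0$ and a smooth CR map $F=(f_1,\dots,f_n):X\to\C^n$, with $f_j\circ\phi_t=e^{i\lambda_jt}f_j$, that is an immersion on a dense open set.
\end{theorem}

\begin{proof}
The space $\mathcal H^0$ consists of the $L^2$ CR functions. Solutions of $\ddbar_bf=0$, $(P-\lambda)f=f_0$ with $f_0$ smooth are smooth, since this system is elliptic. By induction, $H^0_{b,\lambda}(X)$ consists of smooth functions. The flow preserves their supremum norm, so $\lambda$ is real and there are no Jordan blocks. Hence $\dim\mathcal A_k=N_0([0,k))$. The two bounds follow from Theorem~\ref{t:morse} with $q=1$ and $q=0$. The map $F$ is given by Lemma~\ref{l:siegel} in the appendix.
\end{proof}

We count closed orbits as distinct subsets of $X$. A closed orbit is \emph{nondegenerate} if no power of its linearized Poincar\'e map has the eigenvalue $1$.

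\begin{theorem}[closed orbits]\label{t:orbits}
Assume that $\int_X\eta\wedge(d\eta)^{n-1}\neq0$.
\begin{enumerate}
\item The flow has at least two closed orbits.
\item If all closed orbits are nondegenerate, there are at least $n$ of them.
\end{enumerate}
If the Levi form is everywhere nondegenerate, of any signature, then the flow has at least $n$ closed orbits, with no further assumption.
\end{theorem}

The number $n$ is sharp. The flow $(z_j)\mapsto(e^{ib_jt}z_j)$ on $S^{2n-1}$, with rationally independent $b_j>0$, has exactly $n$ closed orbits. Example~\ref{ex:susp} shows that the assumption on the integral cannot be dropped.

\subsection{Proofs of Theorem~\ref{t:unit} and the Morse inequalities}

\begin{proof}[Proof of Theorem~\ref{t:unit}]
Fix $h,g\in\mathcal E$ with $h(0)=g(0)=1$ and $g$ even. Fix $\ell\geq\ell_0$ so large that $|h(\sigma)|\geq\frac12$ for $|\sigma|\leq(1+\kappa)/\ell$. For $k\geq\ell$, the estimates \eqref{e:lidskii} and \eqref{e:bounds} give
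\[
N_q([k,k+1])\leq4\sum_\lambda m_q(\lambda)\Bigl|h\Bigl(\frac{\lambda-k}\ell\Bigr)\Bigr|^2\leq4C\ell k^{n-1}.
\]
Applying this to $-T$ handles large negative $r$. Proposition~\ref{p:spec} handles bounded $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:morse}]
Consider any sequence of pairs $(k,\ell)$ with $\ell\to\infty$ and $\ell/k\to0^+$. It suffices to prove \eqref{e:strong} along a subsequence. Define measures on $\R$ by
\[
\beta_j=\frac1{\ell k^{n-1}}\sum_\lambda m_j(\lambda)\,\delta_{(\re\lambda-k)/\ell}.
\]
By Theorem~\ref{t:unit},
\[
\beta_j([\sigma,\sigma+\varepsilon])\leq C(\varepsilon+\ell^{-1})(1+|\sigma|)^{n-1}\qquad(0<\varepsilon\leq1).
\]
After passing to a subsequence, each $\beta_j$ converges vaguely to a measure $u_j(\sigma)d\sigma$ with $0\leq u_j\leq C(1+|\sigma|)^{n-1}$. We have $|\im\lambda|/\ell\leq\kappa/\ell\to0$, and elements of $\mathcal E$ decrease rapidly in strips. Therefore, for $h\in\mathcal E$,
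\begin{equation}\label{e:vague}
\frac1{\ell k^{n-1}}\sum_\lambda m_j(\lambda)\,h\Bigl(\frac{\lambda-k}\ell\Bigr)^2\longrightarrow\int_\R h^2u_j\,d\sigma .
\end{equation}

Let $h,g\in\mathcal E$ be real on $\R$, with $g$ even and $g(0)=1$. Fix $s\geq1$, and put
\[
H=h\Bigl(\frac{P-k}\ell\Bigr),\qquad G=g^s\Bigl(\frac D{\sqrt k}\Bigr).
\]
Then $H^*=h((P^*-k)/\ell)$. The operator $G$ is self-adjoint and commutes with $\Pi_q$. We apply Lemma~\ref{l:trace} to $H^2G^2$, which induces $h((P_j-k)/\ell)^2$ on $\mathcal H^j$. By cyclicity of the trace, the remainder term is
\[
\Tr(\Pi_qH^2G^2\Pi_q)=\Tr(\Pi_qGH\cdot HG\Pi_q)=\langle HG\Pi_q,\,H^*G\Pi_q\rangle_{\HS}.
\]
In a Hilbert space, $\re\langle a,b\rangle\geq-\frac14\|a-b\|^2$. With \eqref{e:diff} this yields
\begin{equation}\label{e:almost}
\re\Tr(\Pi_qH^2G^2\Pi_q)\geq-\tfrac14\|HG-H^*G\|^2_{\HS}=-o(\ell k^{n-1}).
\end{equation}

Take real parts in Lemma~\ref{l:trace} and divide by $\ell k^{n-1}$. Using \eqref{e:lidskii}, \eqref{e:vague}, \eqref{e:almost}, and \eqref{e:limit} for the functions $h^2$ and $(g^2)^s$, we obtain
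\[
\sum_{j=0}^q(-1)^{q-j}\int h^2u_j\,d\sigma\leq\frac1{2\pi}\int h^2d\sigma\sum_{j=0}^q(-1)^{q-j}\int_X\rho_j\bigl(x;(g^2)^s\bigr)\,dv_X .
\]
Let $s\to\infty$. By \eqref{e:model},
\[
\int_\R h^2\sum_{j=0}^q(-1)^{q-j}(u_j-I_j)\,d\sigma\leq0 .
\]
The real elements of $\mathcal E$ are dense in the real Schwartz space. So $\sum_{j\leq q}(-1)^{q-j}(u_j-I_j)\leq0$ almost everywhere. Since the limit measures have no atoms, $\beta_j([0,1))\to\int_0^1u_j$. This proves \eqref{e:strong}.

For $q=n-1$ there is no remainder term, and we get equality. Adding \eqref{e:strong} in degrees $q$ and $q-1$ gives \eqref{e:weak}. Finally, cut $[1,k)$ into consecutive windows $[r,r+\sqrt r)$ and add the inequalities. By Theorem~\ref{t:unit}, the last incomplete window contributes $O(k^{n-1/2})$. This gives the statements for $[0,k)$.
\end{proof}

\subsection{Proofs of the Riemann--Roch theorem and Theorem~\ref{t:orbits}}

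Put
\[
m(\lambda)=\sum_q(-1)^qm_q(\lambda),\qquad M(k)=\sum_{0\leq\re\lambda<k}m(\lambda),\qquad \Theta(t)=\sum_\lambda m(\lambda)e^{i\lambda t}.
\]
By Theorem~\ref{t:unit}, $\Theta$ is a distribution on $\R$. If $h$ has profile $a$, then $\langle\Theta,a\rangle=\sum m(\lambda)h(\lambda)$. By Theorem~\ref{t:morse},
\begin{equation}\label{e:M}
M(k)=Vk^n/n+o(k^n).
\end{equation}
Let $\mathcal T$ be the closed set of $t\in\R$ for which $\phi_t$ has a fixed point. Our second technical result describes $\Theta$.

\begin{theorem}\label{t:sing}
The support of $\Theta$ is contained in $\mathcal T$. Suppose that there are only finitely many closed orbits, and let $t_0\in\mathcal T$, $t_0>0$. Then $(t-t_0)^{n-1}\Theta=0$ near $t_0$. If the closed orbits are nondegenerate, then $(t-t_0)\Theta=0$ near $t_0$.
\end{theorem}

\begin{proof}
Fix an even $g\in\mathcal E$ with $g(0)=1$ whose profile is supported in $[-1,1]$. Let $h$ have profile $a$. By Lemma~\ref{l:trace} with $q=n-1$, and by \eqref{e:lidskii},
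\begin{equation}\label{e:super}
\langle\Theta,ae^{-ikt}\rangle=\sum_q(-1)^q\Tr_q\bigl(h(P-k)g(sD)\bigr)\qquad(k\in\R,\ s>0).
\end{equation}
Each trace is the integral of a smooth kernel over the diagonal. By finite propagation there is $c>0$ such that this kernel vanishes at $(x,x)$ unless $x$ belongs to
\[
R(s)=\{x\in X:\ \dist(\phi_tx,x)\leq cs\text{ for some }t\in\supp a\}.
\]
If $\supp a$ does not meet $\mathcal T$, then $R(s)$ is empty for small $s$. Taking $k=0$ proves the first assertion.

Suppose now that there are finitely many closed orbits, so that $\mathcal T$ is discrete. Near $t_0$, the distribution $\Theta$ is a finite combination of derivatives of $\delta_{t_0}$. Let $\ell_0$ be the constant of Proposition~\ref{p:scale} for profiles supported in $[-1,1]$. Choose $a$ equal to $1$ near $t_0$, supported in $|t-t_0|\leq1/\ell_0$, and with $\supp a\cap\mathcal T=\{t_0\}$. Then
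\[
\langle\Theta,ae^{-ikt}\rangle=e^{-ikt_0}p(k),
\]
where $p$ is a polynomial. For an integer $j\geq1$, we have $(t-t_0)^j\Theta=0$ near $t_0$ if and only if $p(k)=o(k^j)$ as $k\to\infty$.

We can write
\[
h(P-k)=e^{-ikt_0}\phi_{t_0}^*\,\widetilde h\bigl((P-k)/\ell_0\bigr),
\]
where $\widetilde h\in\mathcal E$ does not depend on $k$ and its profile is supported in $[-1,1]$. By \eqref{e:bounds}, the kernel of $h(P-k)g(D/\sqrt k)$ is $O(k^{n-1})$, uniformly on $X\times X$. So \eqref{e:super} with $s=k^{-1/2}$ gives
\[
|p(k)|\leq Ck^{n-1}\vol R(k^{-1/2}).
\]
As $s\to0$, the sets $R(s)$ decrease to a finite union of closed orbits. Thus $\vol R(s)\to0$, and $p(k)=o(k^{n-1})$.

Finally, assume that the orbits are nondegenerate. Then the map $(x,t)\mapsto(\phi_tx,x)$ from $X\times\supp a$ to $X\times X$ is transverse to the diagonal. So $R(s)$ lies within distance $O(s)$ of the closed orbits, and $\vol R(s)=O(s^{2n-2})$. Hence $p$ is bounded.
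\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:RR}]
Since $T$ has no zeros, $0$ is an isolated point of $\mathcal T$. Choose $h\in\mathcal E$ with $\int_\R h=1$ whose profile has support meeting $\mathcal T$ only at $0$. By Theorem~\ref{t:sing}, the function $p(r)=\sum m(\lambda)h(\lambda-r)$ is a polynomial. By Cauchy's theorem, $h$ has integral $1$ on every horizontal line. So for $|\im\lambda|\leq\kappa$ and every $N$,
\[
\int_0^kh(\lambda-r)\,dr=1_{[0,k)}(\re\lambda)+O\bigl((1+|\lambda|)^{-N}+(1+|\lambda-k|)^{-N}\bigr).
\]
Summing over $\lambda$ and using Theorem~\ref{t:unit}, we get $M(k)=\int_0^kp(r)\,dr+O(k^{n-1})$. By \eqref{e:M}, the polynomial $\int_0^kp$ equals $Vk^n/n+O(k^{n-1})$.
\end{proof}

The discreteness of the spectrum enters the proof of Theorem~\ref{t:orbits} through the following lemma.

\begin{lemma}\label{l:unique}
Let $c$ be a function supported on a closed discrete subset of the strip $|\im\lambda|\leq\kappa$, with $\sum_{|\lambda|\leq r}|c(\lambda)|=O(r^n)$. If the distribution $\sum c(\lambda)e^{i\lambda t}$ vanishes on $(0,\infty)$, then $c=0$.
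\end{lemma}

\begin{proof}
The series $\sum|c(\lambda)|(1+|\lambda|)^{-n-1}$ converges. So the distribution is continuous for the norm $\sum_{j\leq n+1}\int|a^{(j)}(t)|e^{\kappa|t|}dt$. For $\im z<-\kappa$, the function $t^{n+1}e^{-izt}1_{t>0}$ is a limit of elements of $C_0^\infty(0,\infty)$ in this norm. Testing against it gives
\[
\sum_\lambda c(\lambda)(z-\lambda)^{-n-2}=0\qquad(\im z<-\kappa).
\]
The left side is meromorphic on $\C$. It therefore vanishes identically, and it has no poles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orbits}]
Assume that there are exactly $r<\infty$ closed orbits, with minimal periods $\tau_1,\dots,\tau_r$. We allow $r=0$. Put $b_j=2\pi/\tau_j$. Let $\nu=1$ if the orbits are nondegenerate, and $\nu=n-1$ otherwise. By Theorem~\ref{t:sing},
\[
\prod_{j=1}^r\bigl(e^{ib_jt}-1\bigr)^{\nu}\,\Theta(t)=0\qquad\text{on }(0,\infty).
\]
Define $\Delta_jf(\lambda)=f(\lambda-b_j)-f(\lambda)$ and $\Delta=\prod_j\Delta_j^{\nu}$. The left side above is $\sum(\Delta m)(\lambda)e^{i\lambda t}$. So $\Delta m=0$ by Lemma~\ref{l:unique}. Summing over $k\leq\re\lambda<k'$, we see that $\Delta M$ is constant for large $k$.

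If $f$ is locally bounded and $\Delta_jf=O(k^i)$ with $i\geq0$, then summation gives $f=O(k^{i+1})$. Hence $M(k)=O(k^{r\nu})$. Since $V\neq0$, \eqref{e:M} forces
\[
r\nu\geq n .
\]
In either case $\nu\leq n-1$, so $r\geq2$. If the orbits are nondegenerate, then $r\geq n$. This proves (1) and (2).

Now let the Levi form be everywhere nondegenerate. Then $\eta\wedge(d\eta)^{n-1}$ has no zeros, so $V\neq0$. We may assume that there are finitely many closed orbits. By (2), it suffices to show that they are nondegenerate.

A local transversal to the flow inherits a complex structure $J$ and the pseudo-Riemannian metric $d\eta(\cdot,J\cdot)$. The Poincar\'e map of a closed orbit preserves both. Suppose that the differential of one of its powers fixes a vector $v\neq0$. Being an isometry, that power fixes the geodesic $\exp(sv)$ for all small $s$. All these points are periodic. But a closed orbit meets the transversal in a countable set, so there would be infinitely many closed orbits. This contradiction completes the proof.
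\end{proof}

\section{Appendix}

\subsection{Proof of the last part of Theorem~\ref{t:GR}}

We adapt Siegel's argument for bounding the number of sections of a line bundle.

\begin{lemma}\label{l:siegel}
If $\limsup_{k\to\infty}k^{-n}\dim\mathcal A_k>0$, then there are smooth CR functions $f_1,\dots,f_n$, with $Tf_j=i\lambda_jf_j$ and $\lambda_j\geq0$, that define an immersion on a dense open subset of $X$.
\end{lemma}

\begin{proof}
In the coordinates of \S\ref{s:brt}, a CR function with $Tf=i\lambda f$ is $e^{i\lambda w}$ times a holomorphic function of $z$. So every $f\in\mathcal A_k$ extends holomorphically in $(z,w)$ to a neighbourhood in $\C^n$ that does not depend on $f$ or $k$.

For $x\in X$, the function $t\mapsto f(\phi_tx)$ is an exponential sum with frequencies in $[0,k)$, bounded on $\R$ by $\|f\|_\infty$. By the Phragm\'en--Lindel\"of principle, its value at $t=is$ is at most $e^{k|s|}\|f\|_\infty$ in modulus. So on a bounded neighbourhood the extension satisfies
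\begin{equation}\label{e:growth}
|f|\leq e^{Ck}\|f\|_\infty .
\end{equation}

Let $r\leq n$ be maximal such that $df_1\wedge\dots\wedge df_r\not\equiv0$ for some CR eigenfunctions $f_j$ with eigenvalues $\lambda_j\geq0$. In each chart, the coefficients of this form are an exponential in $w$ times holomorphic functions of $z$. Since $X$ is connected, the form is nonzero on a dense open set $U$. If $r=n$, then on $U$ the $df_j$ span the same space as $dz_1,\dots,dz_{n-1},dw$, and we are done.

Suppose that $r<n$. By maximality, near a point of $U$ the extension of every $f\in\mathcal A_k$ is a holomorphic function of $f_1,\dots,f_r$. So vanishing to order $p$ at that point imposes at most $(p+1)^r$ linear conditions on $\mathcal A_k$.

Choose finitely many points $x_i\in U$ and balls $B(x_i,\varrho_i)\subset\C^n$ in the local charts. We require that their intersections with $X$ cover $X$, and that \eqref{e:growth} holds on each $B(x_i,2\varrho_i)$. If $f\in\mathcal A_k$ vanishes to order $p$ at every $x_i$, the Schwarz lemma gives
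\[
\|f\|_\infty\leq2^{-p}e^{Ck}\|f\|_\infty .
\]
So $f=0$ as soon as $p>Ck/\log2$. Hence $\dim\mathcal A_k=O(k^r)$, which contradicts the hypothesis.
\end{proof}

\end{document}
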